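\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{Sharp Constants, Sign Changes and Steinerberger's Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger proved that, for $\alpha>0$ and $\beta>n/2$,
$$\||\xi|^{\beta}\widehat u\|_{L^\infty(\R^n)}^{\alpha}\cdot\||x|^{\alpha}u\|_{L^1(\R^n)}^{\beta}\geq c_{\alpha,\beta,n}\|u\|_{L^1(\R^n)}^{\alpha+\beta}.$$
He asked whether extremizers exist and whether the characteristic function of an interval is one when $n=\beta=1$ and $\alpha\geq2$. We show that extremizers always exist and that, for $n=\beta=1$ and every $\alpha>0$, no nonnegative function is extremal. We give an explicit constant that is asymptotically sharp for complex-valued functions as $\beta\downarrow n/2$, and show that the inequality fails for $\beta\leq n/2$. For $(n,\alpha,\beta)=(1,1,2)$ the sharp constant is $1/(9\pi^2)$, attained by the triangle function. We also find the smoothest nonnegative average on the line for $2/5\leq\alpha\leq3/2$: it is an unbounded function built from the Bessel function $J_{-\alpha/2}$.
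\end{abstract}
\maketitle

\section{Introduction and Motivation}

Anyone who smooths a signal has to choose a kernel. One way to make the choice less arbitrary is to decide first what the kernel is supposed to achieve. Steinerberger \cite{st} proposed to fix the scale of a probability density $u$ through a moment $\int|x|^\alpha u\,dx$ and then to minimize the norm of $f\mapsto\nabla(u*f)$ on $L^2(\R^n)$. This norm is a multiple of $\||\xi|\widehat u\|_{L^\infty}$, where $\widehat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}dx$. Allowing derivatives of any order $\beta>0$ leads to the quotient
$$Q(u)=\frac{M(u)^\alpha\, m(u)^\beta}{\|u\|_{L^1}^{\alpha+\beta}},\qquad M(u)=\||\xi|^\beta\widehat u\|_{L^\infty},\qquad m(u)=\||x|^\alpha u\|_{L^1},$$
which is invariant under dilations and multiplication by constants.

The main result of \cite{st} is that $Q$ has a positive lower bound on $L^1(\R^n)$ when $\beta>n/2$. It is also shown there that, for $n=\beta=1$ and $\alpha\in\{2,\dots,6\}$, the function $\chi=\chi_{[-1/2,1/2]}$ is a local minimizer: $Q(\chi+\varepsilon f)$ does not decrease to first order for any smooth, even $f:[-1/2,1/2]\to\R$.
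\begin{quote}
\textbf{Question.} What is the best constant in this uncertainty principle, and is it attained? Is it attained by an average, that is, by a nonnegative function?
\end{quote}
We write
$$c^{\CC}_{\alpha,\beta,n}\leq c^{\R}_{\alpha,\beta,n}\leq c^{+}_{\alpha,\beta,n}$$
for the infimum of $Q$ over complex-valued, real-valued and nonnegative $u$. In the last case we admit finite measures, with $\|u\|_{L^1}$ the total mass. By mollification, this does not change the infimum.

Later work has concentrated on the discrete problem, with a support condition in place of the moment. Sharp results there are due to Kravitz \& Steinerberger \cite{ks}, Richardson \cite{ri} and Gait\'an, Garz\'on \& Madrid \cite{ggm}. The constant kernel is optimal for the first discrete derivative, which is offered in \cite{ks} as evidence that $\chi$ is extremal. On the line, \cite{ks} shows that for $\alpha=\beta=2$ the triangle is a local extremizer among even functions on $[-1,1]$ with nonnegative Fourier transform. Ganguly \& Sarkar \cite{gs} extended the inequality, with an unspecified constant, to certain nilpotent groups.

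\section{The Results}

\subsection{The Constant.} We first make the constant explicit and determine the range of the inequality. Let $\omega_n$ be the volume of the unit ball and
$$K_{\alpha,n}=\frac{2(n+\alpha)}{\omega_n^2(n+2\alpha)}\left(\frac{n}{n+2\alpha}\right)^{n/\alpha}.$$

\begin{theorem}[Uncertainty Principle]\label{t1}
For $\alpha>0$ and $\beta>n/2$,
$$c^{\CC}_{\alpha,\beta,n}\geq\left(K_{\alpha,n}\Big(1-\frac n{2\beta}\Big)\right)^{\alpha\beta/n}.$$
The ratio of the two sides tends to $1$ as $\beta\downarrow n/2$, so $K_{\alpha,n}$ is best possible for every $\alpha$ and $n$. If $0<\beta\leq n/2$, then $c^{\CC}_{\alpha,\beta,n}=c^{\R}_{\alpha,\beta,n}=0$.
\end{theorem}

On the line there is a second estimate. In one case it gives the exact constant, with no assumption on sign, symmetry or support.

\begin{theorem}[The Triangle]\label{t2}
For $\alpha\geq1$ and $\beta>1/2$,
$$c^{\CC}_{\alpha,\beta,1}\geq\frac{\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}\left(\frac{(\alpha+1)(2\alpha+1)}{4^{\beta+1}(4^\beta-1)\zeta(2\beta)}\right)^{\alpha/2}.$$
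This is sharp for $(\alpha,\beta)=(1,2)$: every $u\in L^1(\R;\CC)$ satisfies
$$\|\xi^2\widehat u\|_{L^\infty}\cdot\|xu\|_{L^1}^2\geq\frac1{9\pi^2}\|u\|_{L^1}^3,$$
with equality for $u=(1-|x|)_+$. Up to dilations and constant factors, this is the only even extremizer.
\end{theorem}

\subsection{Extremizers.} The first open problem in \cite{st} asks whether extremizers exist, whether they have compact support, and whether their Fourier transforms decay at the rate $|\xi|^{-\beta}$.

\begin{theorem}[Existence]\label{t3} Let $n\geq1$ and $\alpha>0$.
\begin{enumerate}
\item If $\beta>n/2$, then $c^{\R}_{\alpha,\beta,n}$ and $c^{\CC}_{\alpha,\beta,n}$ are attained, and every extremizer of either problem satisfies
$$\limsup_{|\xi|\to\infty}|\xi|^\beta|\widehat u(\xi)|=\||\xi|^\beta\widehat u\|_{L^\infty}.$$
\item For every $\beta>0$, the constant $c^+_{\alpha,\beta,n}$ is positive and is attained by a probability measure. If $\beta\leq2$, every such measure has compact support.
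\end{enumerate}
\end{theorem}

\subsection{The Characteristic Function.} The second open problem in \cite{st} asks whether $\chi$ is the extremizer for $n=\beta=1$ and $\alpha\geq2$. The answer is no, for every $\alpha$, and the obstruction applies to all averages.

\begin{theorem}[Extremizers Change Sign]\label{t4}
Let $\alpha>0$, $n/2<\beta<n/2+1$ and $\beta\leq n$. Then
$$c^{\R}_{\alpha,\beta,n}<c^{+}_{\alpha,\beta,n},$$
so every real extremizer changes sign. For $n=\beta=1$ there are smooth, even, real functions $u_j$ supported in $[-1/2,1/2]$ with $Q(u_j)<Q(\chi)$ and $u_j\to\chi$ in $L^p$ for all $p<\infty$.
\end{theorem}

This is consistent with the local result in \cite{st}, because the $u_j$ have a narrow negative spike and are not uniformly close to $\chi$. The gain is limited: for $\beta=1$ the bound in Theorem \ref{t2} equals $(1+\frac1{2\alpha+1})^{-\alpha/2}Q(\chi)$, so for all $\alpha\geq1$
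$$e^{-1/4}Q(\chi)<c^{\CC}_{\alpha,1,1}\leq c^{\R}_{\alpha,1,1}<Q(\chi)=\frac1{(2\pi)^\alpha(\alpha+1)}.$$

Finding the smoothest average is therefore a separate problem. The following elementary fact describes the role of $\chi$ in it.

\begin{proposition}
Let $n=\beta=1$. Then $Q(\chi)=c^+_{\alpha,1,1}$ if and only if $\alpha\geq2$. For $\alpha<2$, the function $\chi$ is not even a local minimizer in the sense of \cite{st}.
\end{proposition}

The proof uses the sign pattern singled out in \cite{st}. That pattern is a statement about the zeros of the sine transform of a beta density, a subject treated by Cho \& Park \cite{cp}, and we claim no novelty for it.

\subsection{The Smoothest Average for Small Moments.} Below $\alpha=2$ a different family takes over. Let $j_\nu(t)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t)$ be the normalized Bessel function. Put $A=j_{-\alpha/2}$, let $t_1<t_2<\dots$ be the positive zeros of $A$, and set
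$$p_k=\frac{2\alpha}{t_k^2A'(t_k)^2},\qquad Z=\sum_{k=1}^\infty\frac{p_k}{t_k^\beta},\qquad S=\frac{\Gamma(\frac{1+\alpha}2)\Gamma(1-\frac\alpha2)}{\sqrt\pi}.$$
For $0<\beta<2$ define
$$F(t)=\frac2\pi\sin\Big(\frac{\pi\beta}2\Big)\int_0^\infty\left(1-\frac{A(t)^2}{A(iy)^2}\right)\frac{y^{1-\beta}}{t^2+y^2}\,dy,$$
and for $\beta=2$ let $F(t)=(1-A(t)^2)/t^2$.

\begin{theorem}[Bessel Averages]\label{t5}
Suppose that $2/5\leq\alpha\leq3/2$ and $0<\beta\leq1$, or that $2/5\leq\alpha\leq1$ and $0<\beta\leq2$. Then
$$c^+_{\alpha,\beta,1}=\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}\cdot\frac{S^\beta}{(2\pi)^{\alpha\beta}Z^\alpha}.$$
The function $u_0$ with $\widehat{u_0}(\xi)=F(2\pi\xi)$ is nonnegative, integrable and supported in $[-2,2]$. Up to dilations and constant factors it is the unique even minimizer. It is unbounded when $\beta\leq1$.
\end{theorem}

For example, the case $\alpha=\beta=1$ says that every $u\geq0$ satisfies
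$$\|\xi\widehat u\|_{L^\infty}\cdot\|xu\|_{L^1}\geq\frac{\pi^2}{112\,\zeta(3)}\|u\|_{L^1}^2,$$
with equality for
\begin{equation}\label{log}
u(x)=\chi_{[-1,1]}(x)\int_{|x|}^1\frac{1-z}{\sin\pi z}\,dz.
\end{equation}

\subsection{Open Problems.} Our arguments leave the following undecided.
\begin{enumerate}
\item What is the exact value of $c^{\R}_{\alpha,1,1}$? Do the extremizers have compact support, and how often do they change sign?
\item Is the bound in Theorem \ref{t2} sharp for $\alpha=1$ and some $\beta<2$?
\item What is the smoothest average on the line for $\alpha<2/5$ and for $3/2<\alpha<2$? We do not claim that the endpoints in Theorem \ref{t5} are optimal.
\end{enumerate}

\section{Proofs}

\subsection{Two Lemmas.} On the line it is convenient to write
$$f(t)=\int_\R u(x)e^{-itx}dx,\qquad N(u)=\sup_{t}|t|^\beta|f(t)|=(2\pi)^\beta M(u).$$
The first lemma replaces $Q$ by a weighted $L^1$ norm.

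\begin{lem}\label{lin}
\emph{(a)} Let $\|u\|_{L^1}=1$, $Q(u)<\infty$ and $h(x)=(1+\alpha/\beta)m(u)-|x|^\alpha$. If $M(v)\leq M(u)$ and $\int h|v|>\int h|u|$, then $Q(v)<Q(u)$.

\emph{(b)} Let $n=1$ and $S,D>0$. Suppose that all $u$ in one of the three classes satisfy
\begin{equation}\label{linear}
\int_\R\left(1-|x|^\alpha/S\right)|u|\leq D\,N(u).
\end{equation}
Then, in that class,
$$Q(u)\geq\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}}\cdot\frac{S^\beta}{(2\pi)^{\alpha\beta}D^\alpha},$$
with equality exactly when a dilate of $u$ gives equality in \eqref{linear}. Equality in \eqref{linear} implies $\|u\|_{L^1}=(1+\beta/\alpha)DN(u)$.
\end{lem}

\begin{proof}
(a) With $a=\|v\|_{L^1}$, the hypothesis and Bernoulli's inequality give
$$m(v)<m(u)\big((1+\alpha/\beta)a-\alpha/\beta\big)\leq m(u)\,a^{1+\alpha/\beta}.$$
(b) Applied to $u(x/r)/r$, inequality \eqref{linear} reads $\|u\|_{L^1}\leq r^\alpha m(u)/S+r^{-\beta}DN(u)$. Now minimize over $r$. If \eqref{linear} is an equality, the minimum is at $r=1$, and hence $\alpha m(u)/S=\beta DN(u)$.
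\end{proof}

The second lemma bounds the cost of smoothing.

\begin{lem}\label{cost}
Let $\mu$ be a positive measure whose mass and moment $m(\mu)$ are at most $1$, and let $\rho$ be a symmetric probability measure. Then
$$m(\mu*\rho)-m(\mu)\lesssim_{\alpha,n}\begin{cases}\int(|y|^2+|y|^\alpha)\,d\rho(y)&\mbox{if }\alpha\geq2,\\[2pt] \int|\widehat\mu(\xi)|\,(1-\widehat\rho(\xi))\,|\xi|^{-n-\alpha}d\xi&\mbox{if }\alpha<2.\end{cases}$$
\end{lem}

\begin{proof}
For $\alpha\geq2$, use $|x+y|^\alpha+|x-y|^\alpha-2|x|^\alpha\lesssim|x|^{\alpha-2}|y|^2+|y|^\alpha$. For $\alpha<2$, use $|x|^\alpha=c\int(1-\cos2\pi x\cdot\xi)|\xi|^{-n-\alpha}d\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}.} As in \cite{st}, the lower bound passes through $L^2$. One of its two steps is a case of the Carlson--Levin inequality \cite{le}. To show that nothing is lost as $\beta\downarrow n/2$, we have to prescribe $|u|$ and $|\widehat u|$ at the same time. We do so with quadratic phases, a device familiar from the theory of flat polynomials \cite{ka}.

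\begin{proof}[The lower bound]
Let $\|u\|_{L^1}=1$ and $r^\alpha=(1+2\alpha/n)m(u)$. By Cauchy--Schwarz,
$$\frac{2\alpha}{n+2\alpha}=\int\Big(1-\frac{|x|^\alpha}{r^\alpha}\Big)|u|\leq\left(\frac{2\alpha^2\omega_nr^n}{(n+\alpha)(n+2\alpha)}\right)^{1/2}\|u\|_{L^2},$$
where we discarded the region $|x|>r$. Equivalently,
\begin{equation}\label{carlson}
m(u)^{n/\alpha}\|u\|_{L^2}^2\geq\omega_nK_{\alpha,n},
\end{equation}
with equality if $u$ is proportional to $(1-|x|^\alpha)_+$. It remains to combine this with
\[\|u\|_{L^2}^2\leq\int\min\{1,M(u)^2|\xi|^{-2\beta}\}\,d\xi=\frac{\omega_nM(u)^{n/\beta}}{1-n/(2\beta)}.\qedhere\]
\end{proof}

\begin{proof}[Sharpness]
Fix a small $\eta>0$. Choose a step function $g=\sum g_i\chi_{\Omega_i}$, with finitely many disjoint axis-parallel cubes $\Omega_i$ and $g_i>0$, such that $\|g\|_{L^1}=1$ and \eqref{carlson} is an equality for $g$ up to a factor $1+\eta$. Choose $\psi\in C_c^\infty((-\frac12,\frac12)^n)$ with $0\leq\psi\leq1$ and $\int\psi\geq1-\eta$. We let $\varepsilon=2\beta-n$ tend to $0$. Implicit constants may depend on $\eta,g,\psi$, except in the symbol $O(\eta)$.

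\emph{The building block.} Let $P$ be a box with center $x_P$ and sides $\ell_1,\dots,\ell_n$, and let $W$ be a cube with center $\xi_W$ and side $s$. Put $\lambda_j=s\ell_j$, $y_j=(x-x_P)_j/\ell_j$ and
$$v_{P,W}(x)=\psi(y)\exp\Big(\pi i\sum_j\lambda_jy_j^2+2\pi i\,\xi_W\cdot x\Big).$$
Completing the square gives $|\widehat{v_{P,W}}(\xi)|=(|P|/|W|)^{1/2}|\widetilde\psi(z)|$, where $z=(\xi-\xi_W)/s$ and $\widetilde\psi$ has Fourier transform $\widehat\psi(w)\exp(-\pi i\sum w_j^2/\lambda_j)$. If $\lambda=\min\lambda_j\geq1$, every Schwartz seminorm of $\widetilde\psi-\psi$ is $O(1/\lambda)$. Thus
\begin{equation}\label{chirp}
|\widehat{v_{P,W}}(\xi)|\leq(|P|/|W|)^{1/2}\Big(\chi_W(\xi)+C\lambda^{-1}(1+|z|)^{-n}\Big).
\end{equation}

\emph{Matching space and frequency.} Let $L=\varepsilon^{-2}$. For each $k\geq0$, tile the shell $2^kL\leq|\xi|_\infty<2^{k+1}L$ by cubes $W$ of side $2^kL/\lceil1/\eta\rceil$, and put $a_W=\inf_W|\xi|^{-\beta}$. Define $\sigma$ by $\sigma\sum_Wa_W^2|W|=\|g\|_{L^2}^2$. Comparing the sum with an integral and using $L^\varepsilon\to1$, we get
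$$\sigma=(1+O(\eta)+o(1))\,\frac{\varepsilon\|g\|_{L^2}^2}{n\omega_n},\qquad \sigma a_W^2|W|\asymp\varepsilon|\xi_W|^{-\varepsilon}\leq\varepsilon.$$
Enumerate the cubes $W$. For each in turn, cut from the current cube $\Omega_i$ a slab $P_W$, perpendicular to the first axis, with $g_i^2|P_W|=\sigma a_W^2|W|$. If it does not fit into what is left of $\Omega_i$, pass to $\Omega_{i+1}$ and cut it there. By the definition of $\sigma$, after finitely many steps the slabs cover $\bigcup\Omega_i$ up to measure $O(\varepsilon)$. We stop there and let $u$ be the sum of the corresponding functions $g_iv_{P_W,W}$. Then $|u|\leq g$ and $\|u\|_{L^1}\geq1-\eta-O(\varepsilon)$.

The parameter $\lambda$ belonging to $W$ satisfies $\lambda_W\gtrsim\varepsilon|\xi_W|^{1-\varepsilon}$. Each shell has $O(1)$ cubes, so $\sum\lambda_W^{-1}\lesssim\varepsilon^{-1}L^{\varepsilon-1}\lesssim\varepsilon$. Moreover $|\xi|^\beta a_W\lesssim(1+|z|)^n$ for all $\xi$, and $|\xi|^\beta a_W\leq1$ on $W$. Summing \eqref{chirp} therefore gives $M(u)^2\leq(1+O(\varepsilon))\sigma$. Since $\sigma^{n/(2\beta)}\sim\sigma$ and $\varepsilon/n\sim1-n/(2\beta)$, we conclude that
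$$Q(u)^{n/(\alpha\beta)}\leq(1+O(\eta)+o(1))\,K_{\alpha,n}\Big(1-\frac n{2\beta}\Big).$$
As $\eta$ is arbitrary, the asymptotic formula follows.

Finally, if $\|u\|_{L^1}=1$, then $Q(u)^{1/(\alpha\beta)}=m(u)^{1/\alpha}\sup_\xi|\xi||\widehat u(\xi)|^{1/\beta}$ is nondecreasing in $\beta$. Hence $c^{\CC}_{\alpha,\beta,n}=0$ for $\beta\leq n/2$. Passing to the real or imaginary part, whichever has the larger $L^1$ norm, shows that $c^{\R}_{\alpha,\beta,n}\leq2^{\alpha+\beta}c^{\CC}_{\alpha,\beta,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}.} We sample $f$ at the points $\pm\tau_k$, where $\tau_k=\pi(k-\frac12)$ and $k\geq1$. After rescaling, these are the nodes used in \cite{st}. The samples do not determine $u$, but they determine its antiperiodization, and this suffices.

\begin{proof}
Let $\phi(x)=1-|x|^\alpha$ on $[-1,1]$, extended by $\phi(x+2)=-\phi(x)$. For $\alpha\geq1$,
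\begin{equation}\label{fold}
|\phi(x)|\leq|x|^\alpha-1\qquad\mbox{for }|x|\geq1,
\end{equation}
with strict inequality for $|x|>2$. Indeed, on $[1,3]$ this says that $x^\alpha+|2-x|^\alpha\geq2$, and beyond $3$ it is trivial. Let $U(x)=\sum_{j\in\mathbb Z}(-1)^ju(x+2j)$ on $[-1,1]$. By \eqref{fold},
\begin{align*}
\int_\R(1-|x|^\alpha)|u|\,dx&\leq\int_{-1}^1\phi(x)\Big(|u(x)|-\sum_{j\neq0}|u(x+2j)|\Big)dx\\
&\leq\int_{-1}^1\phi|U|\,dx\leq\frac{2\alpha\,\|U\|_{L^2}}{\sqrt{(\alpha+1)(2\alpha+1)}}.
\end{align*}
The functions $e^{\pm i\tau_kx}$ form an orthogonal basis of $L^2([-1,1])$, and the integral of $Ue^{\mp i\tau_kx}$ over $[-1,1]$ is $f(\pm\tau_k)$. Therefore
$$\|U\|_{L^2}^2=\frac12\sum_{k,\pm}|f(\pm\tau_k)|^2\leq N(u)^2\sum_{k}\tau_k^{-2\beta}=N(u)^2\,\frac{(4^\beta-1)\zeta(2\beta)}{\pi^{2\beta}}.$$
Lemma \ref{lin}(b) gives the stated bound. For $(\alpha,\beta)=(1,2)$ it equals $1/(9\pi^2)$. The triangle has mass $1$, $M=\pi^{-2}$ and $m=1/3$, so it attains the bound.

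Now let $u$ be any extremizer for $(\alpha,\beta)=(1,2)$, normalized so that $N(u)=1$ and all the inequalities above are equalities. Then $u$ vanishes outside $[-2,2]$, $|f(\pm\tau_k)|=\tau_k^{-2}$ and $|U|=\phi/2$. It follows that $U\in H^1$ and
$$\|U'\|_{L^2}^2=\sum_k\tau_k^{-2}=\frac12=\big\||U|'\big\|_{L^2}^2.$$
So $U$ has constant argument on $(-1,1)$, and we may assume $U>0$. For $|x|<1$ and $x^*=x-2\operatorname{sgn}x$ we have both $u(x)=U(x)+u(x^*)$ and $|u(x)|=U(x)+|u(x^*)|$ almost everywhere. Hence $u\geq0$. Uniqueness among even functions now follows from Theorem \ref{t5}, whose proof is independent of this one.
\end{proof}

\subsection{Proof of Theorem \ref{t3}.} We normalize $\|u\|_{L^1}=m(u)=1$, and likewise for minimizing sequences. Thus $h=1+\alpha/\beta-|x|^\alpha$.

\begin{proof}[Proof of (1)]
A minimizing sequence satisfies $|\widehat{u_j}(\xi)|\lesssim(1+|\xi|)^{-\beta}$, so it is bounded in $H^s$ for $0<s<\beta-n/2$. The moment bound makes it tight in $L^1$. By Rellich's theorem a subsequence converges in $L^1$. Both $M$ and $m$ are lower semicontinuous, so the limit is an extremizer.

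Let $u$ be an extremizer and suppose that the limit superior is less than $M(u)$. Then $E=\{\xi:|\xi|^\beta|\widehat u(\xi)|=M(u)\}$ is nonempty and compact, and $|\xi|^\beta|\widehat u|$ stays away from $M(u)$ outside any neighborhood of $E$. Let $q\in C_c^\infty(\R^n)$ be real or complex, according to the class. The function $|\xi|^\beta\widehat{qu}=|\xi|^\beta(\widehat q*\widehat u)$ is bounded. Expanding $Q((1+\varepsilon q)u)\geq Q(u)$ as $\varepsilon\downarrow0$ therefore gives
$$\frac\beta\alpha\int h|u|\re q\leq\max_E\,\re\frac{\widehat{qu}}{\widehat u}.$$
By the Hahn--Banach theorem in $C(E)$, there is a probability measure $\mu$ on $E$ such that the left side equals $\int\re(\widehat{qu}/\widehat u)\,d\mu$ for all $q$. Let
$$\varphi(x)=\frac\alpha\beta\int_E\frac{e^{-2\pi ix\cdot\xi}}{\widehat u(\xi)}\,d\mu(\xi),$$
replaced by its real part in the real case. Then $h|u|=\varphi u$ almost everywhere, so $h^2=|\varphi|^2$ on a set of positive measure. Both sides are real analytic on $\R^n\setminus\{0\}$, so they agree on one of its components. This is impossible, because $\varphi$ is bounded and $h$ is not.
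\end{proof}

\begin{proof}[Proof of (2)]
A minimizing sequence is tight, and any weak limit is a minimizing probability measure $u$. We have $M(u)>0$ since $\widehat u(0)=1$, and $m(u)>0$ since $M(\delta_0)=\infty$. Hence $c^+_{\alpha,\beta,n}>0$.

Let $\beta\leq2$, let $u$ be a normalized minimizer, and write $M=M(u)$. Suppose that $\varepsilon=u(\{|x|>R\})>0$, and let $u_R$ be the restriction of $u$ to $\{|x|\leq R\}$. Truncation may spoil the decay of the Fourier transform. We repair it by convolving with the measure $\rho$ given by
$$\widehat\rho=e^{-s\Psi},\qquad\Psi(\xi)=(1+|\xi|^2)^{\beta/2}-1,\qquad s=\varepsilon/M.$$
Since $\beta\leq2$, $\widehat\rho$ is completely monotone in $|\xi|^2$, so $\rho$ is a probability mixture of centered Gaussians. Put $v=e^{-s}u_R*\rho$. As $1+\Psi\geq|\xi|^\beta$,
$$|\xi|^\beta|\widehat v(\xi)|\leq M(1+s|\xi|^\beta)e^{-s|\xi|^\beta}\leq M.$$

We claim that $m(u_R*\rho)-m(u_R)\leq C\varepsilon$, with $C$ independent of $R$. All derivatives of $\widehat\rho$ of positive order at the origin are $O(s)$, and so the even moments of $\rho$ of positive order are $O(s)$. By Lemma \ref{cost}, this settles the case $\alpha\geq2$. For $\alpha<2$ we use $|\widehat{u_R}|\leq|\widehat u|+\varepsilon$, and the lemma gives a multiple of
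$$s\int\min\{1,M|\xi|^{-\beta}\}\frac{\Psi(\xi)}{|\xi|^{n+\alpha}}\,d\xi+\varepsilon\int\frac{\min\{1,\Psi(\xi)/M\}}{|\xi|^{n+\alpha}}\,d\xi.$$
Both integrals converge, which proves the claim. Since $\int h\,du=\alpha/\beta$, we obtain
$$\int h\,dv\geq e^{-\varepsilon/M}\Big(\frac\alpha\beta+\varepsilon\Big(R^\alpha-1-\frac\alpha\beta-C\Big)\Big).$$
For large $R$ this exceeds $\alpha/\beta$ for all $0<\varepsilon\leq1$. Then $Q(v)<Q(u)$ by Lemma \ref{lin}(a), a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t4}.} Mollifying a nonnegative function at scale $\delta$ costs no $L^1$ norm and very little moment. It also creates room at frequencies above $1/\delta$. We use that room for an oscillation strong enough to cross zero, which increases the $L^1$ norm by about $\delta^{2\beta-n}$.

\begin{proof}
By Theorem \ref{t3}(2), it suffices to improve on any given $u\geq0$ with $\|u\|_{L^1}=m(u)=1$ and $M=M(u)<\infty$. Such a $u$ is an $L^2$ function because $\beta>n/2$. Let $\rho$ be a smooth, even probability density supported in the unit ball, so that $1-|\widehat\rho(\xi)|\asymp\min\{|\xi|^2,1\}$. Let $U=u*\rho_\delta$, where $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$. By Lemma \ref{cost},
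$$\int hU\geq\int hu-O(\delta^\gamma)\qquad\mbox{for some }\gamma>2\beta-n.$$
Indeed, for $\alpha\geq2$ take $\gamma=2$. For $\alpha<2$, use $1-\widehat\rho(\delta\xi)\lesssim|\delta\xi|^\gamma$ with $\max\{\alpha,2\beta-n\}<\gamma<\min\{2,\alpha+\beta\}$. The hypotheses on $\beta$ allow this choice.

By Lemma \ref{lin}(a), it now suffices to find, for small $\delta$, a real function $w$ with
\begin{equation}\label{room}
|\xi|^\beta|\widehat w(\xi)|\leq M\big(1-|\widehat\rho(\delta\xi)|\big)\qquad\mbox{and}\qquad\int h\,(|U+w|-U)\gtrsim\delta^{2\beta-n}.
\end{equation}
The first condition guarantees $M(U+w)\leq M$. Fix a point $x_0$ with $h(x_0)>0$ at which the maximal function of $u$ is finite. There is $\Lambda>0$, independent of $\delta$, that bounds $U$ on $B(x_0,\delta)$ and also bounds the mean of $U$ over every cube centered at $x_0$ with side at least $\delta$.

\emph{The case $\beta=n$.} This forces $n=\beta=1$. Take an even, real $w_0\in C_c^\infty((-1,1))$ with $\int w_0=0$ and $w_0(0)=1$. Set
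$$W(x)=-c\sum_{j=0}^Lw_0(2^jx),\qquad w(x)=W\Big(\frac{x-x_0}\delta\Big).$$
Uniformly in $L$,
$$|\xi\widehat W(\xi)|\leq c\sum_{j\geq0}|2^{-j}\xi|\,|\widehat{w_0}(2^{-j}\xi)|\lesssim c\min\{\xi^2,1\}.$$
Fix $c>0$ so small that the first condition in \eqref{room} holds, and then fix $L$ so large that $W(0)<-\Lambda$. On the support of $w$ we have $|U+w|-U=w+2(U+w)_-\geq w+2(\Lambda+w)_-$. Since $\int W=0$ and $h$ is continuous,
$$\int h\,(|U+w|-U)\geq2\delta\,h(x_0)\int(\Lambda+W)_-+o(\delta)\gtrsim\delta.$$

\emph{The case $\beta<n$.} Let $w_0$ be the Laplacian of a real function in $C_c^\infty((0,1)^n)$, with $\|w_0\|_{L^1}=1$. If $L$ is a power of two, products of Rudin--Shapiro polynomials \cite{ru} give signs $\epsilon_k$, $k\in\{0,\dots,L-1\}^n$, with $|\sum\epsilon_ke^{ik\cdot\theta}|\leq(2L)^{n/2}$ for all $\theta$. Let $\Omega=x_1+[0,L\delta]^n$ be centered at $x_0$ and put
$$w(x)=3\Lambda\sum_k\epsilon_k\,w_0\Big(\frac{x-x_1}\delta-k\Big).$$
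Then $|\xi|^\beta|\widehat w(\xi)|\lesssim\delta^{n-\beta}L^{n/2}\min\{|\delta\xi|^2,1\}$. The first condition in \eqref{room} can therefore be met with $L^n\asymp\delta^{2\beta-2n}$. For this choice $|\Omega|\asymp\delta^{2\beta-n}\to0$, and
$$\int h\,(|U+w|-U)\geq\int_\Omega h\,(|w|-2U)\geq(1-o(1))\,h(x_0)\Lambda|\Omega|.$$

For the last statement, apply the first case to the normalized dilate of $\chi$, with $x_0=0$. The functions $U+w$ are smooth, even and uniformly bounded, and they differ from $u$ only within distance $\delta$ of three points. Rescaling them to have support in $[-1/2,1/2]$ gives the $u_j$.
\end{proof}

\subsection{Proof of the Proposition.} We work with $u=\frac12\chi_{[-1,1]}$, for which $tf(t)=\sin t$ and $h=1-|x|^\alpha$.

\begin{proof}
The function $\phi$ from the proof of Theorem \ref{t2} has Fourier series $\sum d_k\cos\tau_kx$, where
$$d_k=\int_{-1}^1(1-|x|^\alpha)\cos(\tau_kx)\,dx=\frac{2\alpha}{\tau_k}\int_0^1x^{\alpha-1}\sin(\tau_kx)\,dx.$$
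If $\alpha\geq2$, another integration by parts and the substitution $y=1-x$ give
$$d_k\sin\tau_k=\frac{2\alpha(\alpha-1)}{\tau_k^2}\int_0^1(1-y)^{\alpha-2}\sin(\tau_ky)\,dy\geq0,$$
because $(1-y)^{\alpha-2}$ is nonnegative and nonincreasing. By \eqref{fold}, every $v\geq0$ satisfies $\int hv\leq\int\phi v\leq N(v)\sum|d_k|/\tau_k$, with equality for $v=u$. Now apply Lemma \ref{lin}(b).

If $\alpha<2$, then, since $\cos\tau_k=0$,
$$\int_0^1x^{\alpha-1}\sin(\tau_kx)\,dx=\Gamma(\alpha)\sin(\pi\alpha/2)\,\tau_k^{-\alpha}+O(\tau_k^{-2}).$$
So there is a $k$ with $d_k>0$ and $\sin\tau_k=-1$. The function $u_\varepsilon=(\frac12+\varepsilon\cos\tau_kx)\chi_{[-1,1]}$ satisfies $\int hu_\varepsilon=\int hu+\varepsilon d_k$, and its transform $f_\varepsilon$ satisfies
$$tf_\varepsilon(t)=\sin t+\varepsilon\,\frac{2\tau_kt\cos t}{t^2-\tau_k^2}.$$
Near $\pm\tau_k$ the two terms have opposite signs, and elsewhere the second is $O(\varepsilon|\cos t|)$. Thus $N(u_\varepsilon)=1+O(\varepsilon^2)$, and $Q(u_\varepsilon)$ decreases to first order as $\varepsilon$ increases from $0$.
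\end{proof}

\section{Proof of Theorem \ref{t5}}

We first construct a cosine series with positive coefficients that majorizes $1-|x|^\alpha/S$ and agrees with it on $[-2,2]$. We then show that $u_0$ turns the resulting estimate into an equality. The identity on $[-2,2]$ is an instance of quadrature at Bessel zeros \cite{fo}, and $F$ is a Hermite interpolant of $|t|^{-\beta}$ of the kind used by Holt \& Vaaler \cite{hv} and Carneiro \& Littmann \cite{cl}. The additional work lies in the inequality outside $[-2,2]$, the positivity of $u_0$, and a lower bound for $F$.

Throughout, $\nu=-\alpha/2$. The classical facts about Bessel functions that we use are in \cite{wa}. In particular, the zeros of $A$ are real and simple, and there are circles with radii tending to infinity on which
\begin{equation}\label{circles}
|A(t)|\gtrsim|t|^{(\alpha-1)/2}e^{|\operatorname{Im}t|}.
\end{equation}

\subsection{The Cosine Series.}

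\begin{lem}\label{dual}
Let $2/5\leq\alpha\leq3/2$ and $\Phi(x)=\sum p_k(1-\cos t_kx)$. Then $\sum p_k=1$, and
$$\Phi(x)=|x|^\alpha/S\quad\mbox{for }|x|\leq2,\qquad\Phi(x)<|x|^\alpha/S\quad\mbox{for }|x|>2.$$
\end{lem}

\begin{proof}
\emph{Step 1: Laplace transforms.} Let $B=j_{\alpha/2}$. Both $A$ and $t^\alpha B$ solve the equation $y''+(1-\alpha)y'/t+y=0$, and their Wronskian gives
\begin{equation}\label{wronski}
(t^\alpha B/A)'=\alpha t^{\alpha-1}/A^2.
\end{equation}
In particular $B(t_k)=-\alpha/(t_kA'(t_k))$. By \eqref{circles}, $B/A=O(|t|^{-\alpha})$ on the circles, so the residue theorem yields
$$\frac{B(t)}{A(t)}=\sum_k\frac{p_kt_k^2}{t_k^2-t^2}.$$
Setting $t=0$ gives $\sum p_k=1$. Setting $t=is$ gives the Laplace transform
\begin{equation}\label{laplace}
\mathcal L\Phi(s)=\frac{B(is)}{sA(is)}=\frac{\Gamma(1+\alpha)}{S\,s^{1+\alpha}}\cdot\frac{I_{\alpha/2}(s)}{I_{-\alpha/2}(s)}\sim\frac{\Gamma(1+\alpha)}{S\,s^{1+\alpha}}\qquad(s\to\infty).
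\end{equation}
Extend $\Phi|_{[0,\infty)}$ by zero and consider the distribution $\Theta=\alpha\Phi-x\Phi'$. On $(0,\infty)$ we have $(\Phi/x^\alpha)'=-\Theta/x^{\alpha+1}$, and \eqref{wronski} gives $\mathcal L\Theta(s)=\alpha/(sA(is)^2)$.

\emph{Step 2: a convolution equation.} Let $\lambda=(1-\alpha)/2$ and $Y_a(z)=z_+^{a-1}/\Gamma(a)$, so that $Y_a*Y_b=Y_{a+b}$ and $Y_0=\delta_0$. Poisson's integral says that $A(is)$ is a positive multiple of $e^s\mathcal L\kappa(s)$, where
$$\kappa(z)=\frac{z_+^{\lambda-1}(1-z/2)_+^{\lambda-1}}{\Gamma(\lambda)}.$$
For nonpositive parameters, $Y_a$ and $\kappa$ are the distributions obtained by analytic continuation. Consequently
$$\kappa*\kappa*\Theta=c\,Y_1(\cdot-2)\qquad\mbox{with }c>0.$$
We solve this in the convolution algebra of distributions on $(-\infty,2)$ supported in $[0,2)$. There
$$\kappa=Y_\lambda*\sum_{j\geq0}b_jY_j,\qquad b_j=\frac{(\lambda)_j(1-\lambda)_j}{2^jj!}.$$
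Define $r_j$ by the identity of formal power series $\sum r_jw^j=(\sum b_jw^j)^{-2}$. The power series $\sum_{j\geq1}b_jz^{j-1}/(j-1)!$ converges for $|z|<2$, and the Neumann series for the corresponding Volterra equation converges locally uniformly in that disk. Hence $\kappa*\kappa$ has the inverse $Y_{-2\lambda}*\sum r_jY_j$, with the series converging for $z<2$.

It follows first that $\Theta=0$ on $(-\infty,2)$. So $\Phi$ is a multiple of $x^\alpha$ on $[0,2]$, and by \eqref{laplace} the multiple is $1/S$. Applying the inverse once more, now to the equation translated by $2$, we obtain
\begin{equation}\label{theta}
\Theta(2+z)=c\,z_+^{\alpha-1}\sum_{j\geq0}\frac{r_jz^j}{\Gamma(\alpha+j)}\qquad\mbox{for }z<2.
\end{equation}

\emph{Step 3: signs.} We have $r_0=1$, and we claim that the $r_j$ with $j\geq1$ all have the same sign. If $\alpha\geq1$, then $b_j\leq0$ for $j\geq1$, and so $r_j\geq0$. If $\alpha<1$, we adapt Kaluza's observation \cite{kal} about log-convex coefficients. Here $b_j>0$, $b_1\leq1/8$, and
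$$\frac{b_{j+1}}{b_j}=\frac j2+\frac{\lambda(1-\lambda)}{2(j+1)}$$
is increasing. Thus $\sum_{i=1}^{j-1}b_ib_{j-i}\leq(j-1)b_1b_{j-1}\leq b_j/4$. Logarithmic differentiation of the defining identity gives
$$jr_j=-2jb_j-\sum_{i=1}^{j-1}(j+i)\,b_i\,r_{j-i}.$$
If $-2b_i\leq r_i\leq0$ for $1\leq i<j$, the last sum lies in $[-jb_j,0]$, so $-2b_j\leq r_j\leq0$. The claim follows by induction.

By \eqref{theta}, $\Theta$ is positive just to the right of $2$ and changes sign at most once on $(2,4)$. So on $[2,4]$ the function $\Phi(x)/x^\alpha$ first decreases strictly from $1/S$ and then possibly increases. Since $\Phi\leq2$ everywhere, it only remains to show that $2S<4^\alpha$. The logarithm of $2S/4^\alpha$ is convex in $\alpha$, so it suffices to check the endpoints. At $\alpha=2/5$, the bounds $\Gamma(0.7)<1.30$ and $\Gamma(0.8)<1.17$ give $2S<1.72<4^{2/5}$. At $\alpha=3/2$, we have $2S<8/\sqrt\pi<8$.
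\end{proof}

\subsection{The Kernel.}

\begin{lem}\label{positive}
For $0<\alpha\leq3/2$ and $0<\beta\leq2$, we have $F(t)=\int u_0(x)e^{-itx}dx$ with an even, nonnegative $u_0\in L^1$ supported in $[-2,2]$.
\end{lem}

\begin{proof}
The product formula $A(t)^2={}_1F_2(\nu+\frac12;\nu+1,2\nu+1;-t^2)$, understood as a limit when $\alpha=1$, gives
$$G(t):=\frac{1-A(t)^2}{t^2}=\frac1{2-\alpha}\sum_{j\geq0}\frac{(-4t^2)^j}{(2j)!}\cdot\frac{(\frac12)_j}{(2-\alpha)_j}\cdot\frac{(1)_j}{(2)_j}\cdot\frac{(\nu+\frac32)_j}{(\nu+2)_j}.$$
For $0<a\leq b$, the numbers $(a)_j/(b)_j$ are the moments of a beta variable, or of the constant $1$ if $a=b$. Since $2-\alpha\geq1/2$, we obtain
$$(2-\alpha)G(t)=\mathbb E\cos\big(2t\sqrt{X_1X_2X_3}\big)$$
with independent $X_i\in(0,1]$ and $X_2$ uniform. This proves the case $\beta=2$.

For $\beta<2$ we write
$$\frac{A(iy)^2-A(t)^2}{t^2+y^2}=G(t)+y^2\,\frac{G(iy)-G(t)}{t^2+y^2}$$
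and use, for $0\leq z\leq2$, the identity
\begin{equation}\label{sinh}
\frac{\cosh yz-\cos tz}{t^2+y^2}=\int_0^z\cos(tx)\,\frac{\sinh(y(z-x))}y\,dx.
\end{equation}
Hence, for each $y>0$, the integrand defining $F$ is the transform of an even, nonnegative function on $[-2,2]$. At $t=0$ the integrand is $O(y^{1-\beta}\min\{1,y^{-2}\})$, which is integrable. Tonelli's theorem completes the proof.
\end{proof}

\begin{lem}\label{size}
Under the hypotheses of Theorem \ref{t5}, $|t^\beta F(t)|\leq1$ for $t>0$. Moreover, $t_k^\beta F(t_k)=1$ for all $k$, and $t^\beta F(t)\to1$ as $t\to\infty$ if $\beta\leq1$.
\end{lem}

\begin{proof}
We have $t^\beta F(t)=1-A(t)^2P(t)$, where $P=1$ if $\beta=2$, and otherwise
$$P(t)=\frac2\pi\sin\Big(\frac{\pi\beta}2\Big)\int_0^\infty\frac{t^\beta y^{1-\beta}}{(t^2+y^2)A(iy)^2}\,dy.$$
This gives the values at the $t_k$. For the bound we need $A^2P\leq2$. Let $b=\sqrt{4-2\alpha}\geq1$. The power series of $A$ gives $A(iy)\geq1+y^2/b^2$, and hence
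$$0\leq P(t)\leq\min\Big\{1,\ \frac\beta2\Big(\frac bt\Big)^{2-\beta}\Big\}.$$
If $\alpha\leq1$, then $|A|\leq1$ on $\R$ and the bound follows.

Let $1<\alpha\leq3/2$ and $\beta\leq1$. We have $A(t)=\prod(1-t^2/t_k^2)$ with $\sum t_k^{-2}=b^{-2}$, so $|A|\leq1$ on $[0,b]$. The energy $\mathcal E=A^2+(A')^2$ satisfies
$$\mathcal E'=2(\alpha-1)(A')^2/t\leq(A')^2/t\leq\mathcal E/t.$$
Since $|A'(t)|=2tb^{-2}|j_{\nu+1}(t)|\leq2t/b^2$, we get $\mathcal E(b)\leq1+2/b^2\leq3$. For $t\geq b$ it follows that $A(t)^2\leq3t/b$, while $P(t)\leq b/(2t)$. So $A^2P\leq3/2$.

Finally, if $\beta\leq1$, then $A^2P=O(t^{\alpha-2})$, which gives the limit.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{t5}]
By Lemma \ref{dual}, every $u\geq0$ satisfies
$$\int\Big(1-\frac{|x|^\alpha}S\Big)du\leq\int(1-\Phi)\,du=\sum_kp_k\re f(t_k)\leq Z\,N(u).$$
By Lemmas \ref{positive} and \ref{size}, $N(u_0)=1$ and both inequalities are equalities for $u_0$. Lemma \ref{lin}(b) gives the value of $c^+_{\alpha,\beta,1}$ and shows that $u_0$ attains it. If $\beta\leq1$, then $F(t)\sim t^{-\beta}$, so $\int F(t)e^{-\varepsilon t^2}dt\to\infty$ as $\varepsilon\to0$. Hence $u_0$ is unbounded.

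Let $u$ be any even minimizer, normalized so that $N(u)=1$ and equality holds above. Then $u$ is supported in $[-2,2]$ and $f(t_k)=t_k^{-\beta}$ for all $k$. Both $f$ and $F$ are real and touch $|t|^{-\beta}$ from below at $\pm t_k$, so $(f-F)/A^2$ is entire. As $|f-F|\lesssim e^{2|\operatorname{Im}t|}$, this quotient is $O(|t|^{1-\alpha})$ on the circles in \eqref{circles}, and so it is constant. By the last statement of Lemma \ref{lin}(b), $f(0)=(1+\beta/\alpha)Z=F(0)$. Hence $f=F$ and $u=u_0$.
\end{proof}

For $\alpha=\beta=1$ we have $A(t)=\cos t$, $S=1$ and $Z=14\zeta(3)/\pi^3$. By \eqref{sinh} with $z=2$, the kernel $u_0(x)$ is proportional to
$$\int_0^\infty\frac{\sinh(y(2-|x|))}{y\cosh^2y}\,dy\qquad\mbox{for }0<|x|<2.$$
Differentiating in $x$, using $\int_0^\infty\cosh(wy)\cosh^{-2}(y)\,dy=(\pi w/2)/\sin(\pi w/2)$ and rescaling gives \eqref{log}.

\end{document}
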